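\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sint}{{\textstyle\int}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\scr}{sc}

\begin{document}
\begin{center}
{\Large\bf Lie's Third Theorem without Tame Estimates}
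\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We characterize the Lie algebras of regular Lie groups among all topological
Lie algebras whose underlying space is a nuclear power series space of
infinite type, such as the space of smooth sections of a vector bundle over a
compact manifold. Such a Lie algebra is integrable if and only if its adjoint
equation is well posed and homotopy classes of paths admit a smooth local
choice of representatives. No restriction is placed on the loss of
derivatives. Within this class, integrability passes to semidirect factors,
and stabilizers are Lie groups whenever the orbit map has a smooth local
section.

\section*{Introduction}
This paper concerns the problem of deciding which infinite-dimensional Lie
algebras belong to Lie groups, listed as (FP3) in \cite{Nee}. To fix ideas,
let $\g$ be a real topological Lie algebra which is isomorphic, as a locally
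convex space, to the space $s$ of rapidly decreasing sequences. Lie algebras of
smooth vector fields, of functions and of infinitesimal gauge transformations
on compact manifolds are of this form. Call $\g$ {\em integrable\/} if it is
the Lie algebra of a regular Lie group. The natural candidate for such a group
is the set $G$ of homotopy classes of paths in $P:=C^\infty([0,1],\g)$.
Two conditions are necessary (see {\bf\ref{condA}} and {\bf\ref{condS}}):
\begin{itemize}
\item[(A)] The adjoint equation $u'=[u,\gamma]$ is well posed for
$\gamma\in P$.
\item[(S)] Near $0$, representatives of the homotopy classes can be chosen
smoothly.
\end{itemize}
Condition (A) makes $G$ a group, and (S) makes it locally a smooth retract
of~$P$. Neither provides a chart. Our main result is that the two conditions
are also sufficient (Theorem~\ref{main}).\\[3mm]
{\bf Previous approaches.}
Integrability is understood for Banach--Lie algebras \cite{EK} and, more
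generally, for locally exponential Lie algebras \cite[\S VI]{Nee}, where the
exponential function is a chart. Gl\"ockner \cite{Glo} integrated all locally
finite Lie algebras of countable dimension. There the exponential function is
of no use, and charts are extended through an ascending sequence of
finite-dimensional manifolds. The description of $G$ by paths is classical
(\cite{Swi}, \cite[\S1.14]{DK}; see \cite{Ryb} for subalgebras of the Lie
algebras of regular Lie groups).

In Banach spaces, a smooth retract is a manifold by a theorem of
H.~Cartan \cite{Car}. This rests on the inverse function theorem, and its
analogue fails for the retracts of polyfold theory \cite{HWZ}. In Fr\'echet
spaces, the usual substitute is the Nash--Moser theorem \cite{Ham}, which needs
tame estimates. It already breaks down if the $k$-th norm is only controlled
by the $2k$-th \cite{LZ}. Even the bracket of the Lie algebra of entire
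functions $\C\to\mathfrak{sl}_2(\C)$ is not tame for the usual norms. Here we
only know that $\|[x,y]\|_k\leq\|x\|_{k'}\|y\|_{k'}$ for some $k'$, which may
grow arbitrarily fast with~$k$. The same holds for the maps in (A) and (S).\\[3mm]
{\bf The construction of charts.}
As in \cite{Glo}, we add finitely many coordinates at a time. From the first
$n$ blocks of a vector $x\in\g$ we construct a point $h_n\in G$. The next block
of coordinates of $g\in G$ is read off from $h_n^{-1}g$. We need $h_n$ to
converge for each~$x$, and to converge to $g$ if $x$ was read off from~$g$.

There are two ways to pass from $h_{n-1}$ to $h_n$. Multiplication by a small
exponential is harmless for the first requirement, but may destroy the second,
as losses of derivatives accumulate. A {\em reset}, which first replaces
$h_{n-1}$ by a smoothed copy, has the opposite effect. The main work is to find
one smooth rule for alternating between them which meets both requirements, in
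all norms (Sections~\ref{secrule} and~\ref{secconv}). The smoothing is
thresholding of coefficients, as in \cite{DJ}. Interpolation between rapid
convergence and polynomial bounds on derivatives is borrowed from Nash--Moser
theory.\\[3mm]
{\bf Consequences.}
For the Lie algebras considered here, semidirect factors of integrable Lie
algebras are integrable. Given (A), integrability is even invariant under
smooth homotopy equivalence (Corollary~\ref{homotopy}). Stabilizers and kernels
are regular Lie groups as soon as smooth local sections exist
(Corollary~\ref{stab}). This complements \cite{Sub}, where suitable Banach or
finite-dimensionality hypotheses are used instead.\\[3mm]
{\bf Scope.}
The theorem holds for all nuclear power series spaces of infinite type. We make
no claim for other Fr\'echet spaces, and we do not know whether (S) can be
replaced by a purely topological condition.

\section{Basic notions and the path group}
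\begin{numba}{\bf Calculus.}
Smooth maps and Lie groups are understood as in \cite{Mil} and \cite{Nee}.
We write $\delta$ for the left logarithmic derivative. A Lie group $H$ is
{\em regular\/} if each $\gamma\in C^\infty([0,1],L(H))$ equals $\delta f$ for a
smooth curve $f$ with $f(0)=1$, and $\evol(\gamma):=f(1)$ is smooth
in~$\gamma$. A map between open subsets of Fr\'echet spaces is smooth if it
takes smooth curves to smooth curves \cite[\S\S3--4]{KM}.
\end{numba}

\begin{numba}\label{spaces}{\bf Power series spaces.}
By a {\em power series space\/} we mean a space isomorphic to
\[
\Bigl\{x=(x_i):\ \|x\|_k^2:=\sum_i w_i^{2k}x_i^2<\infty
\mbox{ for all real }k\geq0\Bigr\},
\]
where the weights satisfy $w_i\geq2$ and $\#\{i: w_i\leq R\}\leq R^D$ for some
$D$ and all $R\geq2$. Apart from finite-dimensional spaces, these are the
nuclear power series spaces of infinite type \cite[\S29]{MV}. Examples are $s$
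and the entire functions on~$\C^d$. Bounded sets are relatively compact,
$\log\|x\|_k$ is convex in $k$, and $\|x\|_k\leq2^{k-l}\|x\|_l$ for $k\leq l$.
We call $k$ a {\em level}, and $x$ {\em $k$-small\/} if $\|x\|_k\leq1$. The
sets of $k$-small vectors form a basis of $0$-neighbourhoods.
\end{numba}

\begin{numba}\label{condA}{\bf The path group.}
Let $\g$ be a Fr\'echet--Lie algebra and $P:=C^\infty([0,1],\g)$. We identify
$\g$ with the constant paths and write $\sint\gamma:=\int_0^1\gamma(t)\,dt$.
We say that $\g$ satisfies {\bf (A)} if
\[
u'=[u,\gamma],\qquad u(t_0)=y
\]
has a unique smooth solution for all $\gamma\in P$, $t_0\in[0,1]$ and $y\in\g$,
and $u(t)$ is smooth in $(\gamma,t_0,y,t)$. Assume this, and write
$u(t)=E_\gamma(t)y$ if $t_0=0$. By uniqueness, $E_\gamma(t)$ is an automorphism
of $\g$, and the product
\[
\gamma\star\eta:=E_\eta\gamma+\eta
\]
satisfies $E_{\gamma\star\eta}=E_\eta E_\gamma$. Hence $(P,\star)$ is a Lie
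group, with identity $0$ and $\gamma^{-1}=-E_\gamma^{-1}\gamma$.

For $\xi\in P$, put $\Xi(t):=\int_0^t\xi$. The derivatives of
$\gamma\star\ve\xi$ and $\ve\xi\star\gamma$ at $\ve=0$ are $[\gamma,\Xi]+\Xi'$
and $E_\gamma\xi=[\gamma,E_\gamma\Xi]+(E_\gamma\Xi)'$, respectively. Therefore
a smooth curve $s\mapsto\gamma_s$ in $P$ satisfies
\begin{equation}\label{logder}
\sint\delta\gamma_s=\beta(s,1),\quad\mbox{where }\
\partial_t\beta+[\gamma_s,\beta]=\partial_s\gamma_s,\ \ \beta(s,0)=0,
\end{equation}
and $\sint\Ad(\gamma)^{-1}\xi=E_\gamma(1)\sint\xi$. Thus
$\sint\colon L(P)\to\g$ is a homomorphism whose kernel $\fn$ is
$\Ad$-invariant. A {\em homotopy\/} is a smooth curve in $P$ whose logarithmic
derivative lies in~$\fn$. The paths homotopic to $0$ form a normal subgroup
$\Omega$, whose cosets are the homotopy classes.
\end{numba}

\begin{la}\label{paths}
For smooth $\phi\colon[0,1]\to[0,1]$ with $\phi(0)=0$, let
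$\gamma^\phi:=\phi'\cdot(\gamma\circ\phi)$.
\begin{itemize}
\item[\rm(a)] If $\phi(1)=1$, then $\gamma^\phi$ is homotopic to $\gamma$.
\item[\rm(b)] The curve $\gamma^{(s)}(t):=s\gamma(st)$ satisfies
$\sint\delta\gamma^{(s)}=\gamma(s)$.
\item[\rm(c)] Each $\xi\in\fn$ is the initial velocity of a homotopy starting
at~$0$.
\item[\rm(d)] If $f(s,\tau)\in P$ is smooth and $\delta_\tau f\in\fn$, then
$\sint\delta_sf$ is independent of~$\tau$.
\end{itemize}
\end{la}
\begin{proof}
For $\gamma_s=\gamma^{\phi_s}$, the solution of (\ref{logder}) is
$\beta=\partial_s\phi_s\cdot(\gamma\circ\phi_s)$. This gives (a) and (b). For
(c), take $\gamma_s(t):=\int_0^sE_{\Xi(t)}(s')\xi(t)\,ds'$; then $\beta=\Xi$.
Part (d) follows from the Maurer--Cartan equation, as $\fn$ is an ideal.
\end{proof}

\begin{numba}\label{condS}{\bf Smooth representatives.}
We say that $\g$ satisfies {\bf (S)} if there is a smooth map $r$ from an open
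$0$-neighbourhood of $P$ to $P$ which takes equal values on homotopic paths,
such that $\gamma$ is joined to $r(\gamma)$ by a homotopy depending smoothly
on~$\gamma$.
\end{numba}

\section{Groups with a smooth local section}
\begin{numba}\label{standing}{\bf Standing hypotheses.}
Up to the end of Section~\ref{secsmooth}, $\g$ is a Lie algebra satisfying (A)
whose underlying space is a power series space, $\Gamma\supseteq\Omega$ is a
normal subgroup of~$P$, and $\rho\colon P\to G:=P/\Gamma$ is the quotient map.
We assume that there is a smooth map $r$ from an open $0$-neighbourhood of $P$
to $P$ which takes equal values on paths in the same $\Gamma$-coset, with
\[
\rho\circ r=\rho,\qquad r(0)=0,\qquad \sint\circ\,dr(0)=\sint.
\]
Give $G$ the quotient topology and put $\exp:=\rho|_\g$. The formula
$\sigma_0\circ\rho=r$ defines a local section $\sigma_0$ of $\rho$; in
particular, $G$ is Hausdorff. By Lemma~\ref{paths}\,(c), $dr(0)$ vanishes
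on~$\fn$. With $y:=\sint\sigma_0(g)$, define
$\sigma(g):=y\star\sigma_0(\exp(-y)g)$. This is a section of $\rho$ on an open
identity neighbourhood $U$ such that
\[
\sigma(1)=0,\qquad \sigma\circ\rho\mbox{ is smooth on }\rho^{-1}(U),\qquad
d(\sigma\circ\rho)(0)=\sint.
\]
For $g\in U$, put $\ell(g):=\sint\sigma(g)$ and $|g|_k:=\|\sigma(g)\|_k$, using
the norms defined next. We call $g$ {\em $k$-small\/} if $g\in U$ and
$|g|_k\leq1$.
\end{numba}

\begin{numba}{\bf Words.}
Expansion in the orthonormal Legendre polynomials on $[0,1]$ makes $P$ a power
series space with weights $(j+1)w_i$, $j\geq0$. Then $\sint$ is a coordinate
projection. A {\em word\/} is a sequence $W=(W^0,W^1,\ldots)$ in $P$ with
$\|W\|_k^2:=\sum_l4^{lk}\|W^l\|_k^2<\infty$ for all~$k$. The words form a power
series space~$F$. Let $\gamma^{[l]}$ be the word with the single letter $\gamma$
in place~$l$, and identify $\gamma$ with $\gamma^{[0]}$.

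Choose a smooth monotone function $\chi$ which is $0$ on $]-\infty,1]$ and $1$
on $[2,\infty[$. Put $\phi_l(t):=\chi(2^{l+1}(t-1)+3)$. The concatenation
$W\mapsto\sum_l(W^l)^{\phi_l}$ is a continuous linear map $F\to P$, and its
composition with $\rho$ is again called~$\rho$. If $\gamma$ is supported to the
left of $\eta$, then $\gamma\star\eta=\gamma+\eta$. So Lemma~\ref{paths}\,(a)
gives $\rho(W)=\rho(W^0)\cdots\rho(W^n)$ for finite words.
\end{numba}

\begin{numba}\label{rules}{\bf Estimates.}
Let $f$ be a smooth map between $0$-neighbourhoods in power series spaces. By
continuity of $df$ and $d^2f$ at $0$, each $k$ has a $k'$ such that, for
$k'$-small $y$ and~$z$,
\begin{align}
\|f(y)-f(z)\|_k&\leq\|y-z\|_{k'},\label{lip}\\
\|f(y)-f(z)-df(0)(y-z)\|_k&\leq(\|y\|_{k'}+\|z\|_{k'})\,\|y-z\|_{k'}.
\label{quad}
\end{align}
This applies to $\sigma(\rho(W_1)^{\pm1}\cdots\rho(W_m)^{\pm1})$, whose
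derivative at $0$ is $\sum_j\pm\sum_l\sint W_j^l$.

Let $N_n:=2^{2^n}$, and let $S_n$ be the projection of $P$ onto the coordinates
of weight $\leq N_n$. Thus $\|S_n\gamma\|_k\leq N_n^k\|\gamma\|_0$, and
$\|(1-S_n)\gamma\|_k\leq N_n^{k-\lambda}\|\gamma\|_\lambda$ for $\lambda\geq k$.
Write $O_n(\mu)$ for the set of vectors, or of elements of $U$, whose norm at
level $\mu$ is at most $N_n^{-\mu}$. Note that
$O_{n-1}(2\mu)\subseteq O_n(\mu)$.

The notation $\lambda\gg\mu$ means that $\lambda$ exceeds a bound depending only
on $\mu$ and the data in {\bf\ref{standing}}. From (\ref{lip}) we obtain the
following rules for $\lambda\gg\mu$, which will be used without comment.
\begin{itemize}
\item If $g,h,W$ are $\lambda$-small, then $g^{\pm1}h^{\pm1}$ and $\rho(W)$ are
$\mu$-small. The same holds with $O_n(\lambda)$ and $O_n(\mu)$.
\item If $W,W'$ are $\lambda$-small and $W-W'\in O_n(\lambda)$, then
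$\rho(W)^{-1}\rho(W')\in O_n(\mu)$.
\item If $g,h$ are $\lambda$-small and $w\in O_n(\lambda)$, then
$\sigma(gwh)-\sigma(gh)\in O_n(\mu)$.
\item If $u_l\in O_l(\lambda)$ for $m\leq l\leq n$, then
$u_m\cdots u_n\in O_m(\mu)$. To see this, use the word
$\sum_l\sigma(u_l)^{[l]}$.
\end{itemize}
All assertions below which involve levels and a step $n$ are made for $n$ large
in terms of these levels. The bounds never depend on the point under
consideration.
\end{numba}

\section{Adding a block of coordinates}
Fix a large integer $n_0$. Put $\Delta_{n_0}:=S_{n_0}$ and
$\Delta_n:=S_n-S_{n-1}$ for $n>n_0$, and write $x_n:=\Delta_nx$ for $x\in\g$.
Let $h_{n_0-1}:=1$. Given $h_{n_0},\ldots,h_{n-1}\in G$, define
\[
Z_n(g):=\sum_{m=n_0}^n\Delta_m\,\ell(h_{m-1}^{-1}g)\ \in\ S_n\g.
\]
We shall choose $h_n$ so that $Z_n(h_n)=S_nx$. The elements $h_{m-1}^{-1}h_m$
are called the {\em increments}.

By (\ref{quad}), there is $c\geq1$ such that, for $c$-small $u,\gamma,\gamma'$,
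\begin{equation}\label{c}
\bigl\|\ell(u\rho(\gamma))-\ell(u\rho(\gamma'))-\sint(\gamma-\gamma')\bigr\|_0
\leq(2|u|_c+\|\gamma\|_c+\|\gamma'\|_c)\,\|\gamma-\gamma'\|_c.
\end{equation}
Likewise, there is $c'\geq c$ such that, for $c'$-small $u,w,V$,
\begin{gather}
\|\sigma(w)-\ell(w)\|_c\leq|w|_{c'}^2,\qquad |uw|_c\leq|u|_{c'}+|w|_{c'},
\label{c1}\\
\bigl\|\ell(\rho(V)^{-1}w)-\ell(w)+\textstyle\sum_l\sint V^l\bigr\|_c
\leq(\|V\|_{c'}+2|w|_{c'})\,\|V\|_{c'}.\label{c2}
\end{gather}
Put $\zeta:=30c'$ and fix $a\gg\zeta$.

\begin{la}\label{fit}
Assume that $h_{m-1}^{-1}h_m\in O_m(a)$ for $m<n$ and that
$p\in h_{n-1}O_n(a)$. Let $K_n:=\{\gamma\in P:\|\gamma\|_c\leq N_n^{-c-1}\}$.
\begin{itemize}
\item[\rm(a)] For $\gamma,\gamma'\in K_n$,
\[
\bigl\|Z_n(p\rho(\gamma))-Z_n(p\rho(\gamma'))-S_n\sint(\gamma-\gamma')\bigr\|_c
\leq\tfrac14\|\gamma-\gamma'\|_c.
\]
\item[\rm(b)] If $y\in S_n\g$ and $\|y-Z_n(p)\|_c\leq\frac12N_n^{-c-1}$, there
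is a unique $v\in K_n\cap S_n\g$ with $Z_n(p\exp v)=y$. It depends smoothly on
the data, and $\|v-v'\|_c\leq2\|y-Z_n(p\exp v')\|_c$ for all
$v'\in K_n\cap S_n\g$.
\item[\rm(c)] If $w\in O_n(a)$ and $Z_n(pw)=Z_n(p)$, then
$|w|_c\leq2\|(1-S_n)\ell(w)\|_c$.
\end{itemize}
\end{la}
\begin{proof}
(a) We have $h_{m-1}^{-1}p\in O_m(c+1)$ for all $m\leq n$. By (\ref{c}), the
$m$-th summand contributes an error of at most
$N_m^c\cdot4N_m^{-c-1}\|\gamma-\gamma'\|_c$. These add up to at most
$\frac14\|\gamma-\gamma'\|_c$, as $n_0$ is large.

(b) follows from (a), the contraction principle and the finite-dimensional
implicit function theorem.

(c) By (a), $\|S_n\ell(w)\|_c\leq\frac14|w|_c$. By (\ref{c1}) and interpolation,
$\|\sigma(w)-\ell(w)\|_c\leq|w|_0|w|_{2c'}\leq\frac14|w|_c$. The assertion
follows.
\end{proof}

\begin{numba}\label{fitting}{\bf Fitting.}
Fix $a_1\gg a$. Suppose that the increments are as in Lemma~\ref{fit}, that
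$Z_{n-1}(h_{n-1})=S_{n-1}x$ if $n>n_0$, that $x_n\in O_n(a_1)$, and that
$p\in h_{n-1}O_n(a_1)$. Then
$\|S_nx-Z_n(p)\|_c\leq\|x_n\|_c+2|h_{n-1}^{-1}p|_c$. So Lemma~\ref{fit}\,(b)
provides $v_n$ such that
\[
h_n:=p\exp v_n\quad\mbox{satisfies}\quad Z_n(h_n)=S_nx.
\]
The new increment lies in $O_n(a)$. So do $p^{-1}g$ and $h_n^{-1}g$ for each
$g\in h_{n-1}O_n(a_1)$. If $p=h_{n-1}$, then
\begin{equation}\label{plain}
\|v_n\|_c\leq2\|x_n\|_c.
\end{equation}
\end{numba}

\begin{la}\label{regfit}
In {\bf\ref{fitting}}, let $g\in h_{n-1}O_n(a_1)$ satisfy $Z_n(g)=S_nx$. If
$p^{-1}g$ is $\lambda$-small and $\lambda\gg\mu$, then
$\|v_n\|_\mu\leq N_n^{-1}$ and $h_n^{-1}g\in O_n(\mu)$.
\end{la}
\begin{proof}
Put $w:=p^{-1}g$. By interpolation, $|w|_{\lambda/2}\leq\ve:=N_n^{-a/2}$. Define
$y_0:=0$, $w_j:=\exp(-y_j)w$ and $y_{j+1}:=y_j+\ell(w_j)$. The map
\[
f(y,\gamma):=\sigma\bigl(\exp(-y-\sint\gamma)\exp(y)\rho(\gamma)\bigr)
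\]
satisfies $f(y,0)=0$, $df(0)=0$ and $\sigma(w_{j+1})=f(y_j,\sigma(w_j))$. Hence
(\ref{quad}) gives $|w_{j+1}|_k\leq(2\|y_j\|_{k'}+|w_j|_{k'})|w_j|_{k'}$.

Choose integers with $\lambda\gg K\gg K'\gg\mu,c$. After $K$ iterations we have
$\|y_K\|_K\leq C\ve$ and $|w_K|_K\leq C\ve^{K+1}$, where $C$ depends only
on~$K$. In particular, $w_K\in O_n(K)$. The vector $y:=S_ny_K$ lies in $K_n$,
and $y_K-y\in O_n(K/2)$. Therefore $g^{-1}p\exp y\in O_n(K')$. Apply
Lemma~\ref{fit}\,(a) at the point $g$ and then Lemma~\ref{fit}\,(b). This gives
$\|v_n-y\|_c\leq4N_n^{-K'}$, whence $v_n-y\in O_n(K'/2-1)$. Both assertions
follow.
\end{proof}

\begin{numba}{\bf Resetting.}
Given $\omega>0$, define $T_n\colon P\to S_nP$ by applying $S_n$ and then
replacing each coordinate $z$ by $z\,\chi(N_n^{2\omega}z^2)$. This map is smooth
and increases no norm. Let $F_n$ be the space of words with letters in $S_nP$
which vanish beyond place~$n$. For a small word $W$ and $\theta\in[0,1]$, put
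\[
\eta:=\sigma(\rho(W)),\qquad W':=(1-\theta)W+\theta\,T_n\eta,\qquad
p':=\rho\bigl((1-\theta)\eta+\theta\,T_n\eta\bigr).
\]
Define $R_n(W,\theta)$ by replacing the first letter $W'^0$ of $W'$ with
$S_n\bigl(\sigma(p'\rho(W')^{-1})\star W'^0\bigr)$. Then
$R_n(W,1)=T_n\eta$, and $R_n(W,0)=W$ if $W\in F_{n-1}$.
\end{numba}

\begin{la}\label{reset}
If $b\gg\omega\gg a_1$, the following hold for each $b$-small word $W$.
\begin{itemize}
\item[\rm(a)] $\rho(R_n(W,\theta))\in\rho(W)\,O_n(a_1)$.
\item[\rm(b)] If $W$ is $\lambda$-small and $\lambda\gg\mu$, then
$R_n(W,\theta)$ is $\mu$-small.
\item[\rm(c)] If $g\in\rho(W)\,O_n(b)$, then $\|R_n(W,1)\|_k\leq2|g|_k$ for
all~$k$.
\end{itemize}
\end{la}
\begin{proof}
Part (b) holds by continuity, since $S_n$ and $T_n$ increase no norm. If the
last application of $S_n$ is omitted, the word $R_n(W,\theta)$ represents~$p'$.
With $D$ as in {\bf\ref{spaces}} for the space $P$,
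\[
\|\eta-T_n\eta\|_k\leq2N_n^{k+D-\omega}+N_n^{k-\lambda}\|\eta\|_\lambda
\qquad(\lambda\geq k).
\]
This and the tail estimate for $S_n$ give (a). In (c) we have
$\|\eta-\sigma(g)\|_0\leq\frac12N_n^{-\omega}$. A coordinate of $\eta$ survives
in $T_n\eta$ only if its modulus exceeds $N_n^{-\omega}$. In that case it is at
most twice the corresponding coordinate of $\sigma(g)$ in modulus.
\end{proof}

\begin{numba}\label{step}{\bf Steps.}
Fix such $\omega$ and $b$. The input of {\em step $n$\/} consists of
$x_n\in O_n(b)$, a {\em base\/} $q\in G$, a $b$-small word $W$ with
$q\rho(W)=h_{n-1}$, and a {\em strength\/} $\theta\in[0,1]$. We require
$W\in F_{n-1}$ unless $\theta=1$. We apply {\bf\ref{fitting}} to
$p:=q\rho(R_n(W,\theta))$ and obtain $h_n=q\rho(W^+)$, with the {\em output
word\/}
\[
W^+:=R_n(W,\theta)+v_n^{[n]}\in F_n.
\]
The step is {\em plain\/} if $\theta=0$. An element $g$ {\em matches\/} step $n$
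if $g\in h_{n-1}O_n(b)$ and $Z_n(g)=S_nx$.
\end{numba}

\begin{la}\label{one}
Let $\lambda\gg\mu$. Assume that $g$ matches step $n$, that $q^{-1}g$ is
$\lambda$-small, and that either $W$ is $\lambda$-small or $\theta=1$. Then
$W^+$ is $\mu$-small and $h_n^{-1}g\in O_n(\mu)$.
\end{la}
\begin{proof}
By Lemma~\ref{reset}\,(b) or (c), the word $R_n(W,\theta)$ is small at a level
which tends to $\infty$ with~$\lambda$. Hence so is $p^{-1}g$. Now apply
Lemma~\ref{regfit} and note that $2^{n\mu}N_n^{-1}\to0$.
\end{proof}

Each application of Lemma~\ref{one} may lower the level. In the next lemma, the
loss is independent of the number of steps.

\begin{la}\label{persist}
Let $\lambda\gg\mu$ and $n'\leq n$, with $n'$ large. Assume that the steps
$n'+1,\ldots,n$ are plain and have the same base $q$. Let them transform a word
$W_{n'}$ successively into $W_{n'+1},\ldots,W_n$, and let $g$ match the steps
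$n',\ldots,n$. If $W_{n'}$ and $q^{-1}g$ are $\lambda$-small and
\[
e_m:=|h_m^{-1}g|_c\leq N_n^{-\zeta}\qquad(n'\leq m\leq n),
\]
then $W_n$ is $\mu$-small.
\end{la}
\begin{proof}
By (\ref{plain}), $\|v_m\|_c\leq2e_{m-1}$. Also
$\|v_m^{[m]}\|_k\leq N_m^{2k}\|v_m\|_0$. For $\nu\geq10$ and $\lambda\geq\nu$,
it follows that
\begin{equation}\label{dagger}
e_l\leq N_l^{-\nu}\mbox{ for }n'\leq l<m\quad\Longrightarrow\quad
W_m\mbox{ is $(\nu/5)$-small.}
\end{equation}
Put $\ve_j:=N_n^{-\zeta(3/2)^j}$. We claim that, for all $j$ and $\nu$ and for
$\lambda\gg j,\nu$,
\begin{equation}\label{claim}
e_m\leq\max(N_m^{-\nu},\ve_j)\qquad(n'\leq m\leq n).
\end{equation}
The lemma follows by taking $\zeta(3/2)^j\geq\nu$ and using (\ref{dagger}).

For $j=0$, the claim is a hypothesis. To pass from $j$ to $j+1$, choose
$\nu'\gg\nu''\gg\nu,j$ and use (\ref{claim}) with~$\nu'$. Let $m^*\in[n',n]$ be
minimal with $N_{m^*}^{-\nu'}\leq\ve_j$. For $m<m^*$ we have
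$e_m\leq N_m^{-\nu'}$, as desired. By (\ref{dagger}), $w:=h_{m^*}^{-1}g$ is
$\nu''$-small.

For $m\geq m^*$ we have $e_m\leq\ve_j$, and $h_m^{-1}g=\rho(V)^{-1}w$ with
$V:=\sum_{m^*<l\leq m}v_l^{[l]}$. Here
$\|V\|_{c'}\leq N_n^{3c'}\ve_j\leq\ve_j^{9/10}$. By interpolation, also
$|w|_{c'}\leq\ve_j^{9/10}$. Since $\sum_lv_l\in S_m\g$, Lemma~\ref{fit}\,(c) and
(\ref{c2}) yield
\[
e_m\leq2\|(1-S_m)\ell(w)\|_c+6\ve_j^{9/5}
\leq2N_m^{c-\nu''}+6\ve_j^{9/5}\leq\max(N_m^{-\nu},\ve_{j+1}).
\]
\end{proof}

\section{Choice of the resets}\label{secrule}
Step $n_0$ is plain, with $q=1$ and $W=0$. The remaining steps are divided into
{\em epochs\/} $n_j<n\leq n_{j+1}$, where $n_0<n_1<\cdots$ are chosen in
{\bf\ref{closing}}. The last step of an epoch is its {\em closing step}; the
others are {\em ordinary}.

\begin{numba}\label{param}{\bf Parameters.}
Fix $b_1\gg b$. For $i=1,2,\ldots$, choose integers in the following order:
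\begin{itemize}
\item $\mu_i\gg b_1,i$ and all numbers chosen for smaller $i$;
\item $\kappa_i\gg\mu_i$;
\item $m_i$ with $2^{m_i}\geq\kappa_i$ which, for $i>1$, is a multiple of
$m_{i-1}$ and exceeds $d_{i-1}$;
\item $\nu_i\gg\kappa_i,m_i$, and then $\tau_i\gg\nu_i$;
\item $d_i\geq m_i$ with $2^{d_i}\geq\tau_i$.
\end{itemize}
They do not depend on the $n_j$.
\end{numba}

\begin{numba}{\bf Ordinary steps.}
In the $j$-th epoch, these use the base $q_j:=h_{n_j}$ and transform $W_{n-1}$
into~$W_n$. Within this epoch, $W_m:=0$ for $m\leq n_j$. Define
\begin{align*}
\alpha_{n,i}&:=\chi\bigl(\|W_{n-d_i}\|_{\tau_i}^2\bigr)
+\sum_{\max(n_j,\,n-d_i)\leq m<n}
\chi\bigl(N_n^{2\zeta+2}|h_m^{-1}h_n|_{c'}^2\bigr),\\
A_{n,i}&:=\chi\Bigl(N_n\sum_{n_j<m<n}\alpha_{m,i}\Bigr),\qquad
B_{n,i}:=\prod_{l\leq i}\Bigl(1-\chi\bigl(\|W_{n-m_l}\|_{\kappa_l}^2\bigr)\Bigr).
\end{align*}
The strength of step $n$ is
\[
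\theta_n:=1-\prod_{i:\ m_i\mid n}(1-A_{n,i}B_{n,i}).
\]
Thus $A_{n,i}$ requests a reset and $B_{n,i}$ permits it. The delays $d_i$ and
$m_i$ will keep the derivatives of $\theta_n$ polynomial in~$N_n$. Since
$N_{n+1}\geq2N_n$, we have
\begin{equation}\label{sharp}
A_{n,i}>0\quad\Longrightarrow\quad
A_{m,i}=1\mbox{ for all later ordinary steps $m$ of the epoch.}
\end{equation}
\end{numba}

\begin{numba}\label{closing}{\bf Closing steps.}
The construction will be carried out for $x$ in
\[
X:=\{x\in\g:\ x_n\in O_n(L)\mbox{ for all }n\geq n_0\},
\]
with $L$ to be fixed. Suppose that it has been carried out up to step $n_j$,
with the $m$-th increment in $O_m(b_1)$ for each~$m$. Then $q:=q_j$ and
$q':=q_j':=\rho(T_{n_j}\sigma(q_j))$ depend smoothly on $S_{n_j}x$, which ranges
through a compact finite-dimensional set. Let $J:=J_0+j$, with a large
constant~$J_0$. By compactness, we can choose $n_j<M'<M<n_{j+1}$ such that
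\begin{equation}\label{gaps}
\bigl\|(1-S_{M'})\sigma\bigl((q^{-1}q')^{\pm1}\bigr)\bigr\|_J\leq\tfrac14,
\qquad 4N_{M'}^J\leq N_M,\qquad 4N_M^J\leq N_{n_{j+1}}.
\end{equation}
We also arrange that
\begin{equation}\label{oldder}
\parbox{11.5cm}{the derivatives of order $\leq j$ of $\sigma(q_j)$ and
$T_{n_j}\sigma(q_j)$ with respect to $S_{n_j}x$ are bounded by $N_{n_{j+1}}$ at
level $j$.}
\end{equation}
For $n:=n_{j+1}$ and $h:=h_{n-1}$, put
\[
\scr(z):=\sum_{k=1}^J\Bigl(1-\chi\bigl(\|S_M\sigma(z^{-1}h)\|_k^2\bigr)\Bigr),
\qquad\vartheta:=\chi\bigl(1+\scr(q')-\scr(q)\bigr),
\]
and $\hat q:=q\,\rho(\vartheta\,\sigma(q^{-1}q'))$. The closing step has base
$\hat q$, input word $\sigma(\hat q^{-1}h)$ and strength~$1$. If the $m$-th
increment lies in $O_m(b_1)$ for all $m<n$, then $q,q',\hat q,h$ and their
quotients are $b$-small, so that this input is admissible.
\end{numba}

\begin{la}\label{close}
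Let $J\geq\lambda\gg\mu$. If $g$ matches the closing step $n$ and one of
$q^{-1}g$, $q'^{-1}g$ is $\lambda$-small, then $h_n^{-1}g\in O_n(\mu)$.
\end{la}
\begin{proof}
Let $\{z,z'\}=\{q,q'\}$, where $z^{-1}g$ is $\lambda$-small, and take $\lambda$
to be an integer. By Lemma~\ref{one}, it suffices to show that $\hat q^{-1}g$ is
small at a level which tends to $\infty$ with~$\lambda$. This is clear if
$\hat q=z$. Otherwise $\scr(z')>\scr(z)-1$.

Since $\sigma(z^{-1}h)-\sigma(z^{-1}g)\in O_n(1)$, (\ref{gaps}) shows that
$S_M\sigma(z^{-1}h)$ is $(\lambda-1)$-small. Thus $\scr(z)\geq\lambda-1$ and
$\scr(z')>\lambda-2$. The summands of $\scr(z')$ decrease with $k$, so
$\eta:=S_M\sigma(z'^{-1}h)$ is $(\lambda-2)$-small. Compare
\[
u:=z'^{-1}z=(z'^{-1}h)(h^{-1}g)(z^{-1}g)^{-1}\quad\mbox{with}\quad
u_1:=\rho(\eta)(z^{-1}g)^{-1}.
\]
The element $u_1$ is $K$-small, where $K\leq\lambda$ tends to $\infty$
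with~$\lambda$. Moreover $\sigma(u)-\sigma(u_1)\in O_M(1)$, because
$\sigma(z'^{-1}h)-\eta\in O_M(b/2)$ and $h^{-1}g\in O_n(b)$. By (\ref{gaps}),
\[
|u|_{K-1}\leq|u_1|_{K-1}+N_{M'}^JN_M^{-1}+\|(1-S_{M'})\sigma(u)\|_J\leq1.
\]
Hence $q^{-1}q'$, $q^{-1}g$ and $\hat q^{-1}g$ are small at levels tending
to~$\infty$ with~$\lambda$.
\end{proof}

\section{Convergence in both directions}\label{secconv}
In the next two propositions, $i$ is fixed and $n_j$ is large in terms of~$i$.
The construction is assumed to have been carried out up to step $n_j$ as in
{\bf\ref{closing}}.

\begin{prop}[From coordinates to points]\label{decode}
There is $L_i$ with the following property. If $x_n\in O_n(L_i)$ for
$n_j<n<n_{j+1}$, then all ordinary steps of the epoch are defined, $W_n$ is
$\mu_i$-small, and $h_{n-1}^{-1}h_n\in O_n(\mu_i)$.
\end{prop}
\begin{proof}
Take $L_i\gg\kappa_i$ and argue by induction on~$n$. Let $l<i$. For $m<n$ and
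$m'\geq\max(n_j,m-d_l)$, the induction hypothesis and the choice of $\mu_i$ give
\[
\|W_{m-d_l}\|_{\tau_l}\leq1,\qquad|h_{m'}^{-1}h_m|_{c'}\leq N_m^{-\zeta-1}
\quad(m'<m).
\]
Hence $\alpha_{m,l}=0$. Up to step $n$, all steps are therefore plain, except
possibly at multiples of~$m_i$.

By (\ref{plain}), a plain step $m$ has its increment in $O_m(\mu_i)$, and any
run of plain steps changes the word by at most $\frac14$ at level~$\kappa_i$. So
it suffices to show that, if step $n$ is not plain, then $W_n$ is
$(\mu_i+1)$-small and the increment lies in $O_n(\mu_i)$.

If $\theta_n>0$, then $m_i\mid n$ and $B_{n,i}>0$. Thus
$\|W_{n-m_i}\|_{\kappa_i}\leq\sqrt2$, and the steps strictly between $n-m_i$ and
$n$ are plain. Let $g=h_{n-1}\exp v$ be the point which a plain step $n$ would
produce. It matches step $n$, and both $W_{n-1}$ and $W_{n-1}+v^{[n]}$ are
$(\kappa_i-2)$-small. Since $q_j^{-1}g=\rho(W_{n-1}+v^{[n]})$ and
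$\kappa_i\gg\mu_i$, Lemma~\ref{one} gives the assertion for $W_n$. It also gives
the assertion for $h_{n-1}^{-1}h_n=\exp(v)(h_n^{-1}g)^{-1}$.
\end{proof}

\begin{prop}[From points to coordinates]\label{encode}
There is $\Lambda_i$ with the following property. Let
$q_j^{-1}g\in O_{n_j}(\Lambda_i)$, and let $n$ be an ordinary step of the epoch.
If all steps up to $n$ are defined and matched by $g$, then $W_n$ is
$\kappa_i$-small and $h_n^{-1}g\in O_n(2\kappa_i)$.
\end{prop}
\begin{proof}
Take $\Lambda_i\gg\tau_i$ and argue by induction on~$n$. It suffices to find
$m\geq n_j$ with $n-m_i-2\leq m<n$ such that $W_m$ is $\nu_i$-small. Indeed,
$\nu_i\gg\kappa_i,m_i$, so at most $m_i+2$ applications of Lemma~\ref{one} then
finish the proof. Let $n^*\leq n$ be the first step of the epoch with
$A_{n^*,l}>0$ for some $l\leq i$. Put $n^*:=\infty$ if there is none.

{\em The case $n>n^*+m_i$.} Choose a multiple $m$ of $m_i$ with
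$n-m_i\leq m<n$. Then $A_{m,l}=1$ by (\ref{sharp}), and $B_{m,l}=1$ by the
induction hypothesis. Hence $\theta_m=1$, and $W_m$ is $\nu_i$-small by
Lemma~\ref{one}.

{\em The case $n\leq n^*+m_i$.} Put $m:=\max(n_j,\min(n,n^*)-2)$. If $m=n_j$,
then $W_m=0$. Otherwise $A_{m+1,i}=0$, whence $\alpha_{m,i}<1$. With
$m':=\max(n_j,m-d_i)$, this shows that $W_{m'}$ is $(\tau_i-1)$-small. Together
with (\ref{c1}) and the induction hypothesis, it also gives
\[
|h_k^{-1}g|_c\leq|h_k^{-1}h_m|_{c'}+|h_m^{-1}g|_{c'}\leq N_m^{-\zeta}
\qquad(m'\leq k\leq m).
\]
Among the steps $m'+1,\ldots,m$, only multiples of $m_{i+1}$ can fail to be
plain. As $m_{i+1}>d_i$, there is at most one such step. Apply
Lemma~\ref{persist} before it, Lemma~\ref{one} to it, and Lemma~\ref{persist}
after it. Since $\tau_i\gg\nu_i$, the word $W_m$ is $\nu_i$-small.
\end{proof}

\begin{prop}\label{global}
The constants $L,\Lambda,J_0,n_0$ can be chosen so that the following hold.
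\begin{itemize}
\item[\rm(a)] The construction is defined for all $x\in X$. For each $\mu$ and
all large $n$, the word $W_n$ is $\mu$-small and $h_{n-1}^{-1}h_n\in O_n(\mu)$,
uniformly for $x$ in compact subsets of~$X$.
\item[\rm(b)] For $g\in U_1:=\{g\in U:|g|_\Lambda<N_{n_0}^{-\Lambda}\}$, the
recursion $x_n:=\Delta_n\ell(h_{n-1}^{-1}g)$ defines a point $x=\Psi(g)$ in the
interior $X^\circ$ of~$X$. For each $\mu$ and all large $n$, we have
$h_n^{-1}g\in O_n(\mu)$, uniformly for $g$ in compact subsets of~$U_1$.
\end{itemize}
\end{prop}
\begin{proof}
Choose $L\gg L_1,\mu_1$, then $i_1$ with $\kappa_{i_1}\geq L+1$, and then
$\Lambda\gg\Lambda_{i_1}$. Finally, take $J_0$ and $n_0$ large enough for the
finitely many levels involved.

(a) Ordinary steps are covered by Proposition~\ref{decode}. At a closing step
$n$, let $g=h_{n-1}\exp v$ be the point which a plain step would produce. Then
$q_j^{-1}g=\rho(W_{n-1}+v^{[n]})$. If $W_{n-1}$ is $\mu_i$-small and
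$x_n\in O_n(L_i)$, Lemma~\ref{close} shows that the increment lies in
$O_n(\mu)$, provided that $\mu_i\gg\mu$ and $J\gg\mu$.

For $i=1$, this keeps the $n$-th increment in $O_n(b_1)$ for all $n$. So the
construction, including the choice of the $n_j$, continues indefinitely. On a
compact set we have $x_n\in O_n(L_i)$ for each $i$ and all large $n$. Hence the
same argument applies with each $i$ in all late epochs.

(b) We show by induction that $h_n^{-1}g\in O_n(2L+2)$ for all $n$, and that
$h_{n_j}^{-1}g\in O_{n_j}(\Lambda_{i_1})$ for all~$j$. For $n=n_0$, this follows
from (\ref{plain}). If it holds up to $n-1$, then $x_n\in O_n(L+1)$. So step $n$
is defined by (a), and $g$ matches it. For an ordinary step, use
Proposition~\ref{encode}. For a closing step, Lemma~\ref{reset}\,(c) gives
\begin{equation}\label{cand}
\|T_{n_j}\sigma(q_j)\|_k\leq2|g|_k\quad\mbox{for all }k.
\end{equation}
Thus $q_j'^{-1}g$ is small at a level which is large with $\Lambda$, and
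Lemma~\ref{close} completes the induction.

Now let $g$ range through a compact set. The vectors $T_{n_j}\sigma(q_j)$
converge uniformly to $\sigma(g)$ at level~$0$. By (\ref{cand}) and
interpolation, they do so at all levels. Hence $q_j'^{-1}g\to1$ uniformly. For
each $i$, Lemma~\ref{close} now gives $h_{n_j}^{-1}g\in O_{n_j}(\Lambda_i)$ for
large~$j$. Proposition~\ref{encode} yields the asserted convergence. In
particular, $x=\sum_nx_n$ converges in~$\g$. It lies in $X^\circ$ because
$\sup_nN_n^L\|x_n\|_L<1$ and this supremum is a continuous seminorm.
\end{proof}

For $x\in X$, define
\[
\widetilde\Phi(x):=\sum_n\sigma(h_{n-1}^{-1}h_n)^{[n]}\in F,\qquad
\Phi(x):=\rho(\widetilde\Phi(x))=\lim_{n\to\infty}h_n.
\]
Then $\Phi\circ\Psi=\id_{U_1}$ by Proposition~\ref{global}\,(b). We have
$Z_n(h_m)=S_nx$ for $m\geq n$, and hence $Z_n(\Phi(x))=S_nx$. Therefore
$\Psi(\Phi(x))=x$ whenever $\Phi(x)\in U_1$.

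\section{Proof of smoothness}\label{secsmooth}
\begin{prop}\label{smooth}
The maps $\widetilde\Phi\colon X^\circ\to F$ and
$\Psi\circ\rho\colon\rho^{-1}(U_1)\to\g$ are smooth.
\end{prop}
\begin{proof}
It suffices to test along smooth curves on a compact interval. Thus let $x(t)$
be a smooth curve in $X^\circ$, or let $x(t)=\Psi(\rho(\gamma(t)))$ for a smooth
curve $\gamma$ in $\rho^{-1}(U_1)$. In the second case, each $x_n(t)$ is smooth
by recursion. In both cases the image is a compact subset of $X$, and
Proposition~\ref{global} applies uniformly. Constants $C$ may depend on the
curve, on a level and on an order of differentiation, but not on~$n$.

Let $\xi_n$ consist of $x_n$, the output word of step $n$ and, for a closing
step, the number~$\vartheta$. It lies in a finite-dimensional space on which
$\|\cdot\|_k\leq N_n^{2k}\|\cdot\|_0$.\vspace{1mm}

{\bf Step 1:} {\em We have $\xi_n=f_n(t,\xi_{n_0},\ldots,\xi_{n-1})$, where the
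partial derivatives of $f_n$ of each fixed order are bounded by $CN_n^C$ along
the curve.}

The construction uses finitely many fixed smooth maps, composed of $\sigma$,
$\rho$, $\star$ and the group operations. By Proposition~\ref{global}\,(a) and
the convergence of $h_n$, their arguments are bounded at all levels. They also
stay in closed unit balls contained in the domains, and hence in compact
subsets of the domains. For each such map $f$ and all $k,r$, we thus have
$\|d^rf(y)(z_1,\ldots,z_r)\|_k\leq C\prod_l\|z_l\|_{k'}$ at these arguments, for
some~$k'$.

Let $n_j\leq m<n_{j+1}$ with $j\geq1$. Then $\sigma(h_m)$ is obtained by a
bounded number of these maps from $\xi_m$, $\xi_{n_j}$, $\sigma(q_{j-1})$ and
$T_{n_{j-1}}\sigma(q_{j-1})$. We regard the last two as functions of
$S_{n_{j-1}}x$ and use (\ref{oldder}). It follows that $\sigma(h_m)$, as a
function of $\xi_{n_0},\ldots,\xi_m$, has derivatives bounded by $CN_m^C$ at
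each level.

Next, consider the cut-offs. The quadratic forms $\|W_{n-d_i}\|_{\tau_i}^2$ and
$\|W_{n-m_i}\|_{\kappa_i}^2$ have coefficients at most $N_n^4$, uniformly in
$i$, because $2^{d_i}\geq\tau_i$ and $2^{m_i}\geq\kappa_i$. By (\ref{gaps}), the
same holds for the forms in~$\scr$. The remaining cut-offs, and $T_n$, involve
only fixed levels and fixed powers of~$N_n$. The number of summands and factors
is polynomially bounded in~$N_n$. Finally, $v_n$ is defined by an equation whose
linearization has an inverse of norm at most $2$ at level $c$, by
Lemma~\ref{fit}\,(a). This proves the claim.\vspace{1mm}

{\bf Step 2:} {\em The $t$-derivatives of $\xi_n$ of each fixed order are
bounded by $CN_n^C$.}

Let $D_n^r\geq1$ be the maximum of $1$ and the level-$0$ norms of the
derivatives of orders $1,\ldots,r$ of $\xi_{n_0},\ldots,\xi_n$. By Step~1 and
the chain rule,
\[
D_n^r\leq CN_n^C\bigl(D_{n-1}^r+(D_{n-1}^{r-1})^r\bigr),\qquad D_n^0=1.
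\]
As $N_{n-1}=N_n^{1/2}$, induction on $r$ and then on $n$ gives
$D_n^r\leq C'N_n^{C'}$.\vspace{1mm}

{\bf Step 3.} Let $u_n(t)$ be $x_n(t)$ or $\sigma(h_{n-1}^{-1}h_n)$. At each
level, $u_n$ decays uniformly faster than any power of $N_n$, by
Proposition~\ref{global}. Its derivatives grow at most like a power of $N_n$, by
Steps~1 and~2. The Landau--Kolmogorov inequality
\[
\|u^{(r)}\|_\infty\leq C\bigl(\|u\|_\infty
+\|u\|_\infty^{1/2}\|u^{(2r)}\|_\infty^{1/2}\bigr)
\]
shows that all derivatives decay faster than any power of~$N_n$. So the series
defining $\Psi(\rho(\gamma(t)))$ and $\widetilde\Phi(x(t))$ may be
differentiated term by term.
\end{proof}

\begin{thm}\label{chart}
Under the hypotheses of {\bf\ref{standing}}, the topological group $G$ is a
regular Lie group with Lie algebra $\g$ and evolution map~$\rho$.
\end{thm}
\begin{proof}
The map $\Psi$ is a homeomorphism from $U_1$ onto the open set
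$X^\circ\cap\Phi^{-1}(U_1)$, with inverse~$\Phi$. Multiplication, inversion and
conjugations lift to smooth maps on~$P$. By Proposition~\ref{smooth}, they are
therefore smooth near $1$ in the chart~$\Psi$. So $G$ is a Lie group
\cite[Thm.\,II.2.1]{Nee}, and $\rho$ is a smooth homomorphism with the smooth
local section~$\sigma$.

It follows that $T_0\rho$ has a continuous linear right inverse, and that its
kernel is the kernel $\fn$ of $d(\sigma\circ\rho)(0)$. Hence
$L(G)\cong L(P)/\fn\cong\g$, and $L(\rho)$ corresponds to~$\sint$. By
Lemma~\ref{paths}\,(b), the curve $s\mapsto\rho(\gamma^{(s)})$ has logarithmic
derivative~$\gamma$. Thus $\evol=\rho$, which is smooth.
\end{proof}

\section{Lie's third theorem and its consequences}
\begin{thm}\label{main}
Let $\g$ be a topological Lie algebra whose underlying space is a nuclear power
series space of infinite type. Then $\g$ is the Lie algebra of a regular Lie
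group if and only if it satisfies {\rm(A)} and {\rm(S)}.
\end{thm}
\begin{proof}
Assume (A) and (S). Take $\Gamma:=\Omega$ and $r_1:=r(0)^{-1}\star r$. Apply
Lemma~\ref{paths}\,(d) to the homotopies from $s\xi$ to $r(s\xi)$, at $s=0$.
This gives $\sint dr_1(0)\xi=\sint\xi$. So Theorem~\ref{chart} applies
with~$r_1$.

Conversely, let $\g=L(H)$ for any regular Fr\'echet--Lie group~$H$. If
$\delta f=\gamma$, then $u$ solves the adjoint equation if and only if
$\Ad(f)u$ is constant. This proves (A). The map $\evol\colon P\to H$ is a smooth
homomorphism with derivative $\sint$ at $0$ \cite[38.10]{KM}. It is therefore
constant along homotopies. Choose a chart $\phi$ of $H$ with $\phi(1)=0$ and
convex image, and for $\gamma$ near $0$ put
\[
r(\gamma):=\delta\bigl(t\mapsto\phi^{-1}(t\,\phi(\evol\gamma))\bigr).
\]
Linear interpolation in the chart deforms the evolution of $\gamma$ into that of
$r(\gamma)$, with fixed end points. The logarithmic derivatives form a homotopy
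which depends smoothly on~$\gamma$. This proves (S).
\end{proof}

\begin{cor}[Factors and homotopy invariance]\label{homotopy}
Let $\g$ be as in Theorem~{\rm\ref{main}}, and let $\h$ be the Lie algebra of a
regular Fr\'echet--Lie group. Let $\iota\colon\g\to\h$ and $\pi\colon\h\to\g$ be
continuous homomorphisms. Then $\g$ is integrable in each of the following
cases.
\begin{itemize}
\item[\rm(a)] $\pi\circ\iota=\id_\g$; for instance, $\g$ is a direct factor
of~$\h$.
\item[\rm(b)] $\g$ satisfies {\rm(A)}, and there is a smooth family
$(f_s)_{s\in[0,1]}$ of endomorphisms of $\g$ with $f_0=\pi\circ\iota$ and
$f_1=\id_\g$.
\end{itemize}
\end{cor}
\begin{proof}
In case (a), solutions of the adjoint equation are obtained by applying $\pi$ to
solutions in~$\h$. They are unique because $\iota$ is injective. So (A) holds,
and it remains to treat (b).

Put $\eta_\gamma(s):=\sint\delta_s(f_s\circ\gamma)$. By
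Lemma~\ref{paths}\,(d), $\eta_\gamma$ depends only on the homotopy class
of~$\gamma$. By Lemma~\ref{paths}\,(b), the curve
$s\mapsto(f_s\circ\gamma)\star(\eta_\gamma^{(s)})^{-1}$ is a homotopy from
$f_0\circ\gamma$ to $\gamma\star\eta_\gamma^{-1}$. Let $r_\h$ be the map in (S)
for $\h$. Then $r(\gamma):=(\pi\circ r_\h(\iota\circ\gamma))\star\eta_\gamma$
satisfies (S) for~$\g$.
\end{proof}

\begin{cor}[Stabilizers and kernels]\label{stab}
Let a regular Fr\'echet--Lie group $H$ act smoothly on a manifold $M$. Let $K$
be the stabilizer of $m\in M$, and assume that $\fk:=\{y\in L(H):y.m=0\}$ is a
power series space. Suppose that there is a smooth map $\varsigma$ from an open
neighbourhood of $m$ to $H$ such that $\varsigma(m)=1$ and $\varsigma(z).m=z$
for all $z\in H.m$ in its domain. Then $K$, with the induced topology, is a
regular Lie group with Lie algebra~$\fk$. A map into $K$ is smooth if and only
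if it is smooth as a map into~$H$.
\end{cor}
\begin{proof}
A smooth curve in $H$ which starts at $1$ stays in $K$ if and only if its
logarithmic derivative lies in~$\fk$. Moreover, $\Ad(K)\fk=\fk$. Hence $\fk$ is
a Lie subalgebra satisfying (A), and $\evol$ is a homomorphism from its path
group to $K$ whose kernel $\Gamma$ contains~$\Omega$.

Near $1$, the smooth map $R(h):=\varsigma(h.m)^{-1}h$ takes its values in $K$
and is the identity on~$K$. With a chart $\phi$ as above, put
\[
\sigma_H(h):=\delta\bigl(t\mapsto R(\phi^{-1}(t\,\phi(h)))\bigr)
\in C^\infty([0,1],\fk).
\]
Then $\evol\circ\,\sigma_H=R$. Hence $r:=\sigma_H\circ\evol$ satisfies
$\evol\circ\,r=\evol$ and $r(0)=0$. Differentiation gives
$\sint\circ\,dr(0)=\sint$. By Theorem~\ref{chart}, the image of $\evol$ is a
regular Lie group with Lie algebra~$\fk$.

Since $\sigma_H$ is smooth on an identity neighbourhood of $H$, this image is
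open in $K$, carries the induced topology, and has the asserted property for
smooth maps. In particular, conjugation by elements of $K$ is smooth on it. So
the Lie group structure extends to~$K$.
\end{proof}

\begin{rem}
(a) If a smooth homomorphism $H\to Q$ has a smooth local section, let $H$ act on
$Q$ by translations. Corollary~\ref{stab} then shows that the kernel is a
regular Lie group, provided that its Lie algebra is a power series space.

(b) Condition (A) holds automatically, by Picard iteration, if the topology of
$\g$ is defined by submultiplicative seminorms. For such $\g$, the hypothesis of
Corollary~\ref{homotopy}\,(b) is satisfied whenever $\g$ can be deformed
smoothly, through endomorphisms, into a finite-dimensional subalgebra.
\end{rem}

\end{document}
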